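\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\height}{ht}

\title[Submaximal minors of sparse symmetric matrices: a short proof]
{A short proof of the pruning theorem for submaximal minors of sparse symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_G$ be the generic symmetric $n\times n$ matrix with zeros placed at the non-edges of a graph $G$. Deng and Kretschmer showed that the $(n-1)$-minors of $X_G$ generate a radical ideal whose minimal free resolution arises from the generic one by pruning, and they determined its Betti numbers, its height and when its quotient is Cohen--Macaulay. We give a short, self-contained proof of their theorem over an arbitrary field. The main step is an explicit vector space basis of the ideal, which yields a Gr\"obner basis, the syzygies and the Hilbert series at once. Exactness of J\'ozefiak's complex for the generic matrix is not assumed and comes out as a special case.
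\end{abstract}

\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction and results}

Replacing some entries of a generic matrix by zeros can change its determinantal ideals considerably, and one would like to read off the change from the pattern of zeros. For maximal minors, this problem was studied by Giusti and Merle \cite{GM} and by Boocher \cite{Boocher}, who obtained the minimal free resolution by pruning the Eagon--Northcott complex. For sparse symmetric matrices, Conca and Welker \cite{CW} investigated when the ideals of minors are radical or prime. The submaximal minors of the generic symmetric matrix are resolved by a complex of length three, due to Goto and Tachibana \cite{GT} and to J\'ozefiak \cite{Joz}. Deng and Kretschmer \cite{DK} proved that pruning works for this complex too. The purpose of this note is to give an elementary proof of their theorem.

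Fix a field $K$, an integer $n\ge 2$ and a simple graph $G$ on $[n]=\{1,\dots,n\}$. The polynomial ring $R=K[x_{ij}:1\le i\le j\le n]$ has $N=\binom{n+1}{2}$ variables. We put $x_{ji}=x_{ij}$ and $X=(x_{ij})$. Let $Z$ consist of the variables $x_{ij}$ for which $i\ne j$ and $ij$ is not an edge of $G$. Setting these to zero turns $X$ into a matrix $X_G$, whose $(n-1)$-minors generate the ideal $I=I_{n-1}(X_G)\subseteq R$.

We write $k\sim l$ if $k$ and $l$ belong to the same connected component of $G$, and set
\[
D_G\coloneqq\#\{k<l : k\not\sim l\},\qquad
P\coloneqq\#\{k<l : k\sim l\}=\binom n2-D_G .
\]
Thus $D_G=\sum_{s<t}|C_s|\,|C_t|$, where the $C_s$ are the vertex sets of the components. Note that $D_G=0$ means that $G$ is connected, and $P=0$ means that $G$ has no edges.

To \emph{prune} a complex given by matrices $d_1,d_2,d_3$ is to do the following for $i=1,2,3$ in turn: remove the zero columns of $d_i$ and, if $i<3$, the rows of $d_{i+1}$ with the same labels. The matrices to which we apply this are written out in Section~\ref{sec:complex}.

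\begin{thm}[{\cite[Theorem~1]{DK}}]\label{thm:main}
Let $I=I_{n-1}(X_G)$.
\begin{enumerate}
\item Setting the variables in $Z$ to zero in the minimal graded free resolution of $R/I_{n-1}(X)$ and then pruning gives the minimal graded free resolution of $R/I$.
\item The graded Betti numbers of $R/I$ vanish except possibly for $\beta_{0,0}=1$ and
\[
\beta_{1,n-1}=\binom{n+1}{2}-D_G,\qquad
\beta_{2,n}=n^2-1-2D_G,\qquad
\beta_{3,n+1}=\binom n2-D_G .
\]
In particular, the resolution of $I$ is linear and $\reg(I)=n-1$. The projective dimension of $R/I$ is $3$ if $G$ has an edge and $2$ if it has none.
\item The ring $R/I$ is reduced.
\item The height of $I$ is $3$ for connected $G$ and $2$ for disconnected $G$.
\item The ring $R/I$ is Cohen--Macaulay, or equivalently $I$ is perfect, exactly when $G$ is connected or has no edges.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the one in \cite{DK}. It starts from J\'ozefiak's theorem, finds initial ideals of $I_{n-1}(X)$ by a Hilbert function computation and a bijection between square-free monomials, and specializes these to $X_G$. It then controls the Betti numbers of a degeneration by means of the Conca--Varbaro theorem \cite{CV} and a result from \cite{CHT}, and concludes with Boocher's analysis of a homogenized complex.

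We work with $X_G$ from the start. Let $Y$ be its adjugate. The identity $X_GY=\det(X_G)\cdot\mathrm{Id}$ allows us to remove $x_{kk}$ and $x_{ll}$ from the coefficient of a cofactor $Y_{kl}\neq Y_{11}$. The monomial multiples of cofactors that remain have distinct leading monomials, so they form a basis of $I$ (Section~\ref{sec:groebner}). Pruning just extracts the block diagonal part of J\'ozefiak's complex, and the basis shows that this part is exact (Section~\ref{sec:resolution}). Beyond the definitions, we use only two textbook facts: the Hilbert series determines the dimension, and the Auslander--Buchsbaum formula.

Several ingredients have earlier sources. The spanning forest, the monomials $m_{kl}$ below and the resulting initial ideal come from \cite{DK}. The comparison of paths in Lemma~\ref{lem:distinct} occurs in the proof of \cite[Lemma~4]{DK}, and a count like that in Corollary~\ref{cor:hilbert} is made for one monomial ideal in \cite[Lemma~3]{DK}. Expanding cofactors along paths is a known device \cite{JW}, and path monomials appear as initial terms in work of Misra and Sullivant \cite{MS}. Restricting the variables by which each generator may be multiplied is Janet's idea \cite{Janet}; see \cite{Seiler} for its use with Hilbert series and resolutions. Our contribution is the rewriting in Lemma~\ref{lem:span} and the observation that, combined with Lemma~\ref{lem:distinct}, it replaces the machinery listed above.

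\section{Gr\"obner bases}\label{sec:groebner}

Write $W=X_G=(w_{ij})$. The adjugate $Y$ of $W$ is symmetric and its entries generate $I$. Choose a spanning tree in each component of $G$ and call their union $T$. List the variables of $R$ as follows: first the diagonal variables, then those belonging to edges of $T$, then all others. We use the degree reverse lexicographic order with $x>x'$ whenever $x$ is listed before $x'$, and $\init(g)$ denotes the leading monomial of $g$. By the definition of this order, monomials $u,v$ of equal degree satisfy
\begin{equation}\label{eq:revlex}
u>v\quad\text{if some variable of $v$ is listed after all variables of $u$.}
\end{equation}

Paths have no repeated vertices, and a single vertex counts as a path. For a path $q$, let $x_q$ be the product of the variables belonging to its edges. For $k\sim l$, let $p_{kl}$ be the unique path in $T$ between $k$ and $l$, and put
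\[
m_{kl}\coloneqq x_{p_{kl}}\prod_{i\notin p_{kl}}x_{ii}.
\]
This monomial is square-free of degree $n-1$, and $x_{ii}$ divides it if and only if $i$ is not on $p_{kl}$.

\begin{lemma}\label{lem:lead}
If $k\not\sim l$, then $Y_{kl}=0$. If $k\sim l$, then $Y_{kl}\neq0$ and $\init(Y_{kl})=m_{kl}$.
\end{lemma}

\begin{proof}
By the Leibniz formula,
\[
Y_{kl}=\sum_{\sigma\in S_n,\ \sigma(l)=k}\sgn(\sigma)\prod_{i\ne l}w_{i,\sigma(i)} .
\]
If the summand of $\sigma$ is non-zero, then the orbit $k,\sigma(k),\sigma^2(k),\dots,l$ is a path $q$ in $G$, and the summand equals $\pm x_q\prod_{i\notin q}x_{i,\sigma(i)}$. This proves the first claim.

Let $k\sim l$. Exactly one $\sigma$ has $q=p_{kl}$ and fixes every vertex outside $q$, and it contributes $\pm m_{kl}$. Every other non-zero summand is smaller by \eqref{eq:revlex}. Indeed, if $q\ne p_{kl}$, then $q$ uses an edge outside $T$, while $m_{kl}$ involves only diagonal variables and edges of $T$. If $q=p_{kl}$ and $\sigma$ moves a vertex outside $q$, then $\prod_{i\notin q}x_{i,\sigma(i)}$ contains an off-diagonal variable and is therefore smaller than $\prod_{i\notin q}x_{ii}$.
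\end{proof}

Let $F_1$ be the free $R$-module with basis elements $e_{kl}=e_{lk}$ of degree $n-1$, one for each pair $k\le l$ with $k\sim l$. By Lemma~\ref{lem:lead}, the map $d_1\colon F_1\to R$, $e_{kl}\mapsto Y_{kl}$, has image $I$. For $k\sim l$ put
\[
r_{kl}\coloneqq\sum_{j\sim k}w_{kj}\,e_{jl}\in F_1 .
\]
Since $w_{kj}=0$ for $j\not\sim k$, we have $d_1(r_{kl})=(WY)_{kl}$, which is $\det W$ for $k=l$ and zero otherwise. Hence $\ker d_1$ contains the submodule
\[
U\coloneqq\big\langle\, r_{kl}\ \ (k\sim l,\ k\neq l),\quad r_{kk}-r_{11}\ \ (2\le k\le n)\,\big\rangle .
\]

For a monomial $u\in R$, we call $ue_{kl}$ \emph{standard} if $k=l=1$ or if neither $x_{kk}$ nor $x_{ll}$ divides $u$. Let $V\subseteq F_1$ be the $K$-span of the standard elements. The next two lemmas are the heart of the proof.

\begin{lemma}\label{lem:span}
We have $F_1=V+U$.
\end{lemma}

\begin{proof}
We show that $ue_{kl}\in V+U$ by induction on the degree of the monomial $u$ in the diagonal variables. We may assume that $ue_{kl}$ is not standard. Then $(k,l)\ne(1,1)$ and, after exchanging $k$ and $l$ if necessary, $u=u'x_{kk}$. Modulo $U$ we have
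\begin{align*}
x_{kk}e_{kl}&\equiv-\sum_{j\sim k,\ j\ne k}w_{kj}e_{jl} &&\text{if } k\ne l,\\
x_{kk}e_{kk}&\equiv x_{11}e_{11}+\sum_{j\sim 1,\ j\ne 1}w_{1j}e_{j1}-\sum_{j\sim k,\ j\ne k}w_{kj}e_{jk} &&\text{if } k=l.
\end{align*}
Multiply by $u'$. The element $u'x_{11}e_{11}$ is standard. Every $w_{kj}$ and $w_{1j}$ in the sums is zero or an off-diagonal variable, so the induction hypothesis applies to all other terms.
\end{proof}

\begin{lemma}\label{lem:distinct}
Distinct standard elements $ue_{kl}$ give distinct monomials $um_{kl}$.
\end{lemma}

\begin{proof}
Let $ue_{kl}$ and $ve_{ab}$ be standard with $um_{kl}=vm_{ab}$. It suffices to prove $e_{kl}=e_{ab}$, as then $u=v$. This is clear if both are $e_{11}$, so by symmetry assume $e_{kl}\ne e_{11}$. Then neither $x_{kk}$ nor $x_{ll}$ divides $um_{kl}$, so neither divides $m_{ab}$. Thus $k$ and $l$ lie on $p_{ab}$, and $p_{kl}$ is a subpath of $p_{ab}$. In particular $e_{ab}\ne e_{11}$, so the same argument shows that $p_{ab}$ is a subpath of $p_{kl}$. The two paths coincide, and so do their endpoints.
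\end{proof}

\begin{prop}\label{prop:basis}
The map $d_1$ restricts to an isomorphism $V\to I$ of graded vector spaces, and $\ker d_1=U$. The cofactors $Y_{kl}$ with $k\sim l$ are a Gr\"obner basis of $I$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:lead} and~\ref{lem:distinct}, the images $uY_{kl}$ of the standard elements have pairwise distinct leading monomials $um_{kl}$. So every non-zero element of $V$ has a non-zero image, whose leading monomial is one of the $um_{kl}$. Since $F_1=V+U$ and $d_1(U)=0$, it follows that $d_1(V)=I$ and $\ker d_1=U$, and that the $m_{kl}$ generate $\init(I)$.
\end{proof}

\begin{cor}\label{cor:hilbert}
The ideal $I$ is radical, and its Hilbert series is
\begin{equation}\label{eq:hilbert}
\HS(I)=\frac{t^{n-1}\big(1+(n-1)(1-t)+P(1-t)^2\big)}{(1-t)^N}.
\end{equation}
\end{cor}

\begin{proof}
Every non-zero class in $R/I$ has a representative $g$ with $\init(g)\notin\init(I)$. As $\init(I)$ is generated by square-free monomials, it does not contain $\init(g^a)=\init(g)^a$ for any $a\geq1$. Hence $g^a\notin I$, and $I$ is radical.

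The right side of \eqref{eq:hilbert} is $\HS(V)$. Indeed, the coefficient of a standard element is unrestricted for $e_{11}$, avoids one variable for each of $e_{22},\dots,e_{nn}$, and avoids two variables for each of the remaining $P$ basis elements.
\end{proof}

\section{Minimal free resolution of $I_{n-1}(X_G)$}\label{sec:resolution}

\subsection{J\'ozefiak's complex}\label{sec:complex}

Let $A_n\subseteq R^{n\times n}$ be the module of alternating matrices, i.e.\ skew-symmetric matrices with zero diagonal. Following \cite{Joz}, consider
\[
L(W)\colon\quad 0\longrightarrow A_n\xrightarrow{\ d_3\ }\ker(\tr\colon R^{n\times n}\to R)\xrightarrow{\ d_2\ }R^{n\times n}/A_n\xrightarrow{\ d_1\ }R,
\]
where $d_3(A)=AW$, $d_2(B)=[WB]$ and $d_1([M])=\tr(YM)$. The maps are well defined because the product of an alternating and a symmetric matrix has trace zero. They form a complex because $WAW$ is alternating and $\tr(YWB)=\det(W)\tr(B)$. Moreover, $d_3$ is injective: $\det W$ is non-zero, as it has the term $x_{11}\cdots x_{nn}$.

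Denoting matrix units by $E_{kl}$, we use the same bases as \cite{DK}:
\begin{itemize}
\item $e_{kl}=e_{lk}=[E_{kl}]$ for $k\le l$, of degree $n-1$, in homological degree $1$;
\item $E_{kl}$ for $k\ne l$ and $E_{kk}-E_{11}$ for $k\ge2$, of degree $n$, in homological degree $2$;
\item $E_{kl}-E_{lk}$ for $k<l$, of degree $n+1$, in homological degree $3$.
\end{itemize}
Then $d_1(e_{kl})=Y_{kl}$, in agreement with Section~\ref{sec:groebner}, and $[WE_{kl}]=\sum_jw_{kj}e_{jl}$ gives
\begin{equation}\label{eq:d2}
d_2(E_{kl})=r_{kl}\quad(k\sim l,\ k\ne l),\qquad d_2(E_{kk}-E_{11})=r_{kk}-r_{11}\quad(k\geq2).
\end{equation}
The entries of $d_2$ and $d_3$ are linear forms, and those of $d_1$ are forms of degree $n-1\ge1$. Setting the variables in $Z$ to zero turns the matrices of $L(X)$ into those of $L(W)$.

\subsection{Pruning}

Call a basis element $e_{kl}$, $E_{kl}$ or $E_{kl}-E_{lk}$ \emph{mixed} if $k\not\sim l$. In homological degree $i=1,2,3$, let $F_i'$ be the span of the mixed basis elements and $F_i$ the span of all other basis elements. For $i=1$ this is the module $F_1$ from before. Counting gives
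\begin{equation}\label{eq:ranks}
F_1\cong R(-n+1)^{n+P},\qquad F_2\cong R(-n)^{n-1+2P},\qquad F_3\cong R(-n-1)^{P}.
\end{equation}

\begin{lemma}\label{lem:prune}
The modules $F_i$ form a subcomplex $F\colon 0\to F_3\to F_2\to F_1\to R$ of $L(W)$, and $F$ is the result of pruning $L(W)$.
\end{lemma}

\begin{proof}
Divide $n\times n$ matrices into blocks according to the components of $G$. Then $F_i$ is given by the block diagonal matrices and $F_i'$ by the matrices whose diagonal blocks vanish. Since $W$ is block diagonal, multiplication by $W$ on either side preserves both kinds. Hence $d_i(F_i)\subseteq F_{i-1}$ and $d_i(F_i')\subseteq F_{i-1}'$ for $i=2,3$. Also $d_1(F_1')=0$ by Lemma~\ref{lem:lead}.

No basis element of $F_i$ is sent to zero. For $i=1$ this is Lemma~\ref{lem:lead}. For $i=2$, the elements in \eqref{eq:d2} contain the terms $x_{kk}e_{kl}$ and $x_{kk}e_{kk}$, respectively. For $i=3$ it follows from injectivity.

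So the first step of pruning removes exactly the mixed columns of $d_1$ and the mixed rows of $d_2$. This makes the mixed columns of $d_2$ zero and removes only zeros from its other columns. The second step therefore removes exactly the mixed columns of $d_2$ and the mixed rows of $d_3$. For the same reason, the third step removes exactly the mixed columns of $d_3$.
\end{proof}

\subsection{Exactness and numerical invariants}

\begin{prop}\label{prop:exact}
The complex $F$ is the minimal graded free resolution of $R/I$.
\end{prop}

\begin{proof}
All entries of the differentials have positive degree, so only exactness is in question. We know that $d_1(F_1)=I$ and that $d_3$ is injective. By \eqref{eq:d2} we have $d_2(F_2)=U$, so $F$ is exact at $F_1$ by Proposition~\ref{prop:basis}. Finally,
\[
1+(n-1)(1-t)+P(1-t)^2=(n+P)-(n-1+2P)\,t+P\,t^2,
\]
so \eqref{eq:hilbert} and \eqref{eq:ranks} give $\HS(I)=\HS(F_1)-\HS(F_2)+\HS(F_3)$. Since $F$ is exact everywhere else, its homology at $F_2$ has Hilbert series zero and thus vanishes.
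\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the complete graph, $W=X$ and nothing is mixed. Proposition~\ref{prop:exact} then says that $L(X)$ is the minimal graded free resolution of $R/I_{n-1}(X)$. For arbitrary $G$, Lemma~\ref{lem:prune} and Proposition~\ref{prop:exact} now give (1). Part (2) follows from \eqref{eq:ranks} with $P=\binom n2-D_G$, since $F_2\neq0$ always and $F_3=0$ precisely when $G$ has no edges. Part (3) is in Corollary~\ref{cor:hilbert}.

The dimension of $R/I$ is the order of the pole of $\HS(R/I)$ at $t=1$, see \cite[Section~4.1]{BH}. So $\height(I)=N-\dim(R/I)$ is the order of vanishing of $(1-t)^N\HS(R/I)$ at $t=1$. Put $s=1-t$. The binomial series
\[
t^{1-n}=1+(n-1)s+\binom n2s^2+\binom{n+1}{3}s^3+O(s^4)
\]
and \eqref{eq:hilbert} yield
\[
(1-t)^N\HS(R/I)=t^{n-1}\big(t^{1-n}-1-(n-1)s-Ps^2\big)
=t^{n-1}\Big(D_G\,s^2+\binom{n+1}{3}s^3+O(s^4)\Big).
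\]
The order is $2$ if $D_G>0$ and $3$ if $D_G=0$, which proves (4).

By the graded Auslander--Buchsbaum formula, $R/I$ has depth $N-\pdim(R/I)$, see \cite[Chapter~1]{BH}. So it is Cohen--Macaulay if and only if $\pdim(R/I)=\height(I)$. This equality also expresses that $I$ is perfect, since height equals grade in $R$. By (2) and (4), both sides are $3$ if $G$ is connected and both are $2$ if $G$ has no edges. In all other cases $\pdim(R/I)=3$ and $\height(I)=2$. This proves (5).
\end{proof}

\section{Outlook}

\subsection{Other initial ideals}
The spanning forest can be replaced by a metric. Give the edges of $G$ positive lengths such that any $k\sim l$ are joined by a unique shortest path $p_{kl}$. Define the length of a monomial additively, with length zero for the variables that are not edges. Order monomials by degree, then by declaring shorter ones larger, then lexicographically. Lemma~\ref{lem:lead} remains true, because $\pm m_{kl}$ is the unique shortest summand in the expansion of $Y_{kl}$. Lemma~\ref{lem:distinct} remains true, because subpaths of shortest paths are shortest. Lemma~\ref{lem:span} does not involve the paths. Hence the cofactors are a Gr\"obner basis with square-free leading monomials for each of these orders as well.

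\subsection{Primality}
Deng and Kretschmer ask in \cite[Section~5.1]{DK} whether $I$ is prime for every $2$-connected graph $G$. The argument given here does not decide this question.

\end{document}
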